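\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{Notation}{Notation}

\newcommand{\T}{\mathbb{T}}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\conv}{\rightsquigarrow}

\begin{document}

\title[Peano continua with invisible fundamental groups]{On Peano continua whose geometrically relevant loops are all invisible to the first \v{C}ech homotopy group}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We exhibit a two-dimensional Peano continuum $\T$ with uncountable fundamental group and trivial first \v{C}ech homotopy group such that: (1) $\T$ is a polyhedron away from one point $p$; (2) $\T$ is strongly homotopically Hausdorff; (3) $\T$ is homotopically path Hausdorff; (4) $\T$ is 1-UV$_0$; (5) $\T$ has a generalized universal covering and the discrete monodromy property; (6) $\pi_1(\T,p)$ has a normal form in the inverse limit of free monoids of the Hawaiian Earring; (7) $\pi_1(\T,p)$ is locally free. This strengthens a non-compact example of Brazas and Fischer. Their space is a 2-manifold away from one point, which we prove to be impossible for a compact example. In the quotient topology, $\pi_1(\T,p)$ is T$_1$, yet any two nonempty open subsets meet. This answers two questions of Brazas and Fabel.
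\end{abstract}

\maketitle

\section{Introduction}

For a Peano continuum $X$, the canonical homomorphism $\Psi_X:\pi_1(X,x)\to\check{\pi}_1(X,x)$ to the first \v{C}ech homotopy group records what can be learned about loops by mapping $X$ to polyhedra. It is an isomorphism if $X$ is semilocally simply connected. It is injective if $X$ is one-dimensional \cite{EK}, if $X$ lies in a closed surface \cite{FZ05}, and for certain trees of manifolds \cite{FG}. Injectivity provides a simply connected generalized covering space \cite{FZ07}, and it makes $X$ both {\em strongly homotopically Hausdorff} and {\em homotopically path Hausdorff} \cite{CMRZZ,FRVZ}.

Neither of the last two properties implies injectivity, as is shown by the Peano continua $Z'$ and $Y'$ of \cite{FRVZ}, respectively; see also \cite{CMRZZ}. Brazas and Fischer \cite{BFi} proved that injectivity can fail even in the presence of both, together with four more features of one-dimensional continua: the 1-UV$_0$ property, the discrete monodromy property, a description of $\pi_1$ by sequences of finite words, and local freeness of $\pi_1$. Their example, the Hawaiian Pants $\mathbb{P}$, is a 2-manifold away from one point. It is neither compact nor metrizable, although it has a non-compact model in $\mathbb{R}^3$, and many of its loops are still detected by $\Psi_{\mathbb P}$. The compact relative of $\mathbb P$ considered in \cite{BFi}, the Hawaiian Mapping Torus, is not strongly homotopically Hausdorff.

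Compactness is also the issue in a problem about $\pi_1^{qtop}(X,x)$, the fundamental group topologized as a quotient of the loop space. Brazas and Fabel \cite{BFa} showed that a locally path-connected space is homotopically path Hausdorff exactly when this group is T$_1$. In the introduction of \cite{BFa} they ask whether T$_1$ implies T$_2$ when $X$ is a Peano continuum, and whether T$_1$ implies T$_4$ when $X$ is a compact metric space. The example they record of a T$_1$ group that is not T$_2$ comes from a non-regular space \cite[Example~4.13]{B11}.

We are thus led to ask:
\vspace{5pt}

\noindent{\bf Question:} {\em Can a Peano continuum have all six of the above properties of $\mathbb P$, while its first \v{C}ech homotopy group misses some, or even all, of its essential loops? Must its fundamental group then be Hausdorff in the quotient topology?}
\vspace{5pt}

One construction settles both parts, and the \v{C}ech group may be prescribed.

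\begin{theorem}\label{main}
For every finitely presented group $\Pi$, in particular for $\Pi=\{1\}$, there is a two-dimensional Peano continuum $\T$ with a point $p$ such that $\check\pi_1(\T,p)\cong\Pi$, the kernel of $\Psi_\T$ is uncountable, and:
\begin{enumerate}
\item $\T\setminus\{p\}$ is a connected, locally finite polyhedron;
\item $\T$ is strongly homotopically Hausdorff;
\item $\T$ is homotopically path Hausdorff;
\item $\T$ is 1-UV$_0$;
\item $\T$ has a simply connected generalized covering space and the discrete monodromy property;
\item $\pi_1(\T,p)$ injects, by a shortest-word normal form, into the inverse limit of finitely generated free monoids associated with the Hawaiian Earring;
\item $\pi_1(\T,p)$ is locally free;
\item $\pi_1^{qtop}(\T,p)$ is T$_1$, but two of its elements have disjoint neighborhoods only if their images under $\Psi_\T$ differ.
\end{enumerate}
\end{theorem}

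By (8), both questions of Brazas and Fabel have a negative answer. By the results quoted at the outset, neither the dimension nor the number of exceptional points can be lowered. Nor can ``polyhedron'' be replaced by ``2-manifold'' in (1): we prove that $\Psi_X$ is injective for every metric continuum $X$ that is a 2-manifold away from one point (Theorem~\ref{surface}). We do not know whether there is a compact example in $\mathbb{R}^3$.

The space $\T$ is the one-point compactification of the mapping telescope of a chain $H_0\geqslant H_1\geqslant\cdots$ of finitely generated free groups. (Compactified polyhedra have served as counterexamples before; see \cite{KR}.) The chain, built in Section~\ref{chain}, balances two requirements. Each $H_n$ with $n\geqslant1$ overlaps its neighboring conjugates in non-abelian subgroups, which lets us control all normal closures by finite simple quotients. At the same time, all conjugates of $H_{n+1}$ avoid these overlaps, which accounts for the good local behavior.

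We define $\T$ in Section~\ref{space} and compute $\Psi_\T$ in Theorem~\ref{cech}. Properties (2), (3) and (8) are Theorems~\ref{SHH}, \ref{HPH} and \ref{nonT2}. We then deduce (6) and (7) in Theorems~\ref{words} and \ref{free}, and (4) and (5) in Theorems~\ref{UV} and \ref{DM}. The last section treats surfaces.

\section{A descending chain of free groups}\label{chain}

We write $\nc{A}_F$ for the normal closure of a subset $A$ in a group $F$. Fix a finitely presented group $\Pi$. Adding redundant generators if necessary, write $\Pi=H_0/R$, where $H_0$ is free on a finite set $S_0$ with $|S_0|\geqslant2$, and $R\neq\{1\}$ is the normal closure of a finite set.

\begin{proposition}\label{algebra}
There are free groups $H_0\geqslant H_1\geqslant H_2\geqslant\cdots$ with finite bases $S_n$, pairwise non-isomorphic finite non-abelian simple groups $Q_1,Q_2,\dots$, and homomorphisms $\rho_n:H_1\to Q_n$ such that the following hold, where $N_{m,n}=\nc{H_n}_{H_m}$ for $m\leqslant n$.
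\begin{itemize}
\item[(A)] $N_{0,n}=R$ for all $n\geqslant1$.
\item[(B)] $N_{m,n+1}=N_{m,n}\cap\ker\rho_n$ for $1\leqslant m\leqslant n$, and $\bigcap_n\ker\rho_n=\{1\}$.
\item[(C)] If $f\in H_0$ and $H_n\cap fH_{n+1}f^{-1}\neq\{1\}$, then $f\in H_n$.
\item[(D)] $\rho_n(N_{m+1,n}\cap sN_{m+1,n}s^{-1})=Q_n$ for $0\leqslant m<n$ and $s\in S_m^{\pm1}$.
\item[(E)] There are $u,v\in H_1$, conjugate in $H_0$, such that $\rho_n(u)$ and $\rho_n(v)$ have different orders for every $n$.
\end{itemize}
\end{proposition}

The proof follows three lemmas. Let $F$ be free on a finite set $S$ and let $H\neq\{1\}$ be a finitely generated subgroup. Its {\em core graph} is the quotient by $H$ of the union of the axes, in the Cayley tree of $F$, of the nontrivial elements of $H$. This is a finite connected $S$-labelled graph which is folded and has no vertex of degree one. Conversely, any such graph with at least one edge is the core graph of the group of labels of its loops at a vertex, and of the conjugates of that group \cite{St}.

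We call $H$ {\em marked} if some nonempty reduced word labels exactly one path in its core graph. An element $g\neq1$ {\em reads} a reduced word $w$ if its axis contains a segment labelled $w$, in either direction.

\begin{lemma}\label{marker}
If $H\leqslant F$ is marked, then there are a basis $S'$ of $H$ and a reduced word $w$ over $S'$ with the following property: if $h\in H$ reads $w$ with respect to $S'$, and $f\in F$ satisfies $fhf^{-1}\in H$, then $f\in H$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a nontrivial immersed path in the core graph that is determined by its label. The edges outside a spanning tree define a basis $S'$ of $H$. Prolong $\gamma$ to an immersed path whose first and last edges are outside the tree, and let $w$ list the non-tree edges that this path crosses.

Between consecutive non-tree edges, an immersed path is uniquely determined. So, if $h$ reads $w$, its axis in the Cayley tree of $F$ contains a lift $\sigma$ of $\gamma$. If $fhf^{-1}\in H$, then $f\sigma$ also lies on the axis of an element of $H$. Having the same label as $\sigma$, it projects to $\gamma$. Hence $f\sigma=h'\sigma$ for some $h'\in H$, and $f=h'$.
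\end{proof}

\begin{lemma}\label{step}
Suppose $|S|\geqslant2$. Let $w$ be a reduced word and let $N\neq\{1\}$ be the normal closure of a finite subset of $F$. Then there is a finitely generated marked subgroup $H\leqslant F$ such that
\begin{itemize}
\item[(a)] $\nc{H}_F=N$;
\item[(b)] every nontrivial element of $H$ reads $w$;
\item[(c)] $H\cap sHs^{-1}$ is non-abelian for every $s\in S^{\pm1}$;
\item[(d)] some basis of $H$ contains two distinct elements that are conjugate in $F$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix distinct $a,b\in S$, and lengthen $w$ so that it involves both. Since there are at least four letters, two reduced words can always be joined into a reduced word by inserting one letter. Hence, for nonempty cyclically reduced words $r,r'$, there is a word $c$ containing $w$ such that $rcr'c^{-1}$ is cyclically reduced as written: the first and last letters of $c$ each have to avoid only two values.

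Let $r_1,\dots,r_k$ be nonempty cyclically reduced normal generators of $N$. As above, form $z=r_1cr_1c^{-1}$ and $z_i=r_ic_izc_i^{-1}$ for $1\leqslant i\leqslant k$. These words are cyclically reduced, contain $w$, and normally generate $N$. Choose distinct $y_0,\dots,y_l\in F$ with $\{y_{k+1},\dots,y_l\}=\{1\}\cup S^{\pm1}$, and put $z_i=z$ for $i=0$ and for $i>k$.

An infinite reduced word that is not eventually periodic is an end of the Cayley tree with trivial stabilizer. So, for a long enough prefix $e$ of such a word, the half-trees
\[B_i=\{y_ix\mid x\mbox{ is a reduced word beginning with }e\}\]
are pairwise disjoint. Choose reduced words $g_i$ that begin with $e$ and contain $w$ after this prefix, such that $g_iz_ig_i^{-1}$ is reduced as written. We take $g_{k+1}=\dots=g_l$, and $g_0=g'ba^Mbg''$, where $g'$ begins with $e$, the words $g',g''$ are independent of $M$, and $M$ is large. Put
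\[H=\left<y_ig_iz_ig_i^{-1}y_i^{-1}\mid 0\leqslant i\leqslant l\right>.\]
Then (a) holds.

Let $D$ be the subtree spanned by the vertices $y_ig_i\in B_i$. These are its leaves, and a geodesic from another leaf to $y_ig_i$ ends with the segment from $y_ie$ to $y_ig_i$. Attach a cycle labelled $z_i$ to $D$ at $y_ig_i$. The resulting graph is folded and has no vertex of degree one. It is therefore the core graph of $H$, and the displayed generators form a basis. An immersed circuit either stays in one attached cycle or crosses $D$ from one leaf to another, which proves (b).

In particular, no circuit is labelled by a power of $a$, so the edges labelled $a$ form disjoint arcs. The block $a^M$ in $g_0$ gives one of these arcs, and the number of all other edges is independent of $M$. For large $M$, then, $a^M$ labels exactly one path, and $H$ is marked.

Finally, let $t=g_lzg_l^{-1}$ and $s\in S^{\pm1}$. The distinct basis elements $t$ and $sts^{-1}$ of $H$ both lie in $sHs^{-1}$. This proves (c) and (d).
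\end{proof}

\begin{lemma}\label{closure}
Let $F$ be a group generated by $S$, let $\rho:F\to Q$ be a homomorphism, and let $N\leqslant F$ satisfy $\rho(N\cap sNs^{-1})=Q$ for all $s\in S$. Then
\[\nc{N\cap\ker\rho}_F=\nc{N}_F\cap\ker\rho.\]
\end{lemma}

\begin{proof}
Let $L\leqslant\ker\rho$ be the left-hand side. Both $N$ and $sNs^{-1}$ meet $\ker\rho$ inside $L$, so the hypothesis gives $NL=(N\cap sNs^{-1})L=sNs^{-1}L$. Thus $NL$ is normal and equals $\nc{N}_F$. Moreover, $NL\cap\ker\rho=(N\cap\ker\rho)L=L$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{algebra}]
Apply Lemma~\ref{step} to $R\leqslant H_0$, with any word $w$. This yields $H_1$ and a basis of $H_1$ containing distinct elements $u,v$ that are conjugate in $H_0$. The matrices $x=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $y=\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$ freely generate a free group, and hence so do the matrices $x_i=y^ixy^{-i}$. Embed $H_1$ in $SL_2(\mathbb Z)$ by sending $u$ to $x_0$, $v$ to $x_0x_1$, and the remaining basis elements to $x_2,x_3,\dots$. Then $u$ is unipotent and $\operatorname{tr}v=-14$, so $|\operatorname{tr}v^k|>2$ for all $k\geqslant1$.

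For a prime $q\geqslant5$, let $\sigma_q:H_1\to PSL_2(\mathbb F_q)$ be reduction modulo $q$. A nontrivial element lies in $\ker\sigma_q$ for only finitely many $q$. We use the following standard consequence of Dickson's theorem (cf.\ \cite{DSV}): {\em every non-abelian subgroup $A\leqslant H_1$ maps onto $PSL_2(\mathbb F_q)$ for all large $q$.} Indeed, each proper subgroup of $PSL_2(\mathbb F_q)$ is metabelian or isomorphic to one of the permutation groups $\mathrm{A}_4,\mathrm{S}_4,\mathrm{A}_5$ \cite[II.8.27]{Hu}. It thus satisfies the law $[[t_1,t_2],[t_3,t_4]]^{60}=1$, whereas this word has a nontrivial value in $A$.

Let $n\geqslant1$. Suppose that $H_0,\dots,H_n$ and $S_0,\dots,S_{n-1}$ have been chosen, with each $H_{m+1}\leqslant H_m$ coming from Lemma~\ref{step}. Suppose also that $N_{0,n}=R$ and that $N_{m,n}$ has finite index in $H_m$ for $1\leqslant m\leqslant n$. All of this holds for $n=1$.

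Each intersection in (D) has finite index in $H_{m+1}\cap sH_{m+1}s^{-1}$, and so is a non-abelian subgroup of $H_1$. Pick $k\geqslant1$ with $u^k,v^k\in N_{1,n}$. Choose a prime $q\geqslant 5$, larger than those used before, such that $q\nmid(\operatorname{tr}v^k)^2-4$ and such that (D) holds for $\rho_n=\sigma_q$ and $Q_n=PSL_2(\mathbb F_q)$. Since $\operatorname{tr}v^{kq}\equiv\operatorname{tr}v^k\pmod q$, we have
\begin{equation}\label{orders}
\rho_n(u^q)=1\quad\mbox{and}\quad\rho_n(v^{kq})\neq1.
\end{equation}
Let $S_n$ and $w_n$ be given by Lemma~\ref{marker} for $H_n\leqslant H_{n-1}$. Let $H_{n+1}\leqslant H_n$ be given by Lemma~\ref{step} for the word $w_n$ and the finite-index normal subgroup $H_n\cap\ker\rho_n$.

Then $N_{n,n+1}=N_{n,n}\cap\ker\rho_n$. For $m=n-1,\dots,1$, Lemma~\ref{closure} successively gives
\[N_{m,n+1}=\nc{N_{m+1,n}\cap\ker\rho_n}_{H_m}=N_{m,n}\cap\ker\rho_n.\]
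In particular, these subgroups again have finite index. By (\ref{orders}), $u^{kq}\in N_{1,n+1}$. Its conjugate $v^{kq}$ therefore lies in $N_{0,n+1}\cap N_{1,n}$, but it does not lie in $N_{1,n+1}$. As $N_{1,n}/N_{1,n+1}\cong Q_n$ is simple, it follows that $N_{1,n}\leqslant N_{0,n+1}$. Hence $N_{0,n+1}=R$, completing the induction.

We have obtained (A), (B), (D) and (E). For (C), suppose $H_n\cap fH_{n+1}f^{-1}\neq\{1\}$. Then $H_m\cap fH_{m+1}f^{-1}\neq\{1\}$ for $1\leqslant m\leqslant n$. Every nontrivial element of $H_{m+1}$ reads $w_m$, so $f\in H_{m-1}$ implies $f\in H_m$. Starting from $f\in H_0$, we reach $f\in H_n$.
\end{proof}

\section{The compactified telescope $\T$}\label{space}

Let $\Gamma_n$ be a bouquet of circles indexed by $S_n$, with vertex $o_n$. For $n\geqslant1$, let $f_n:\Gamma_n\to\Gamma_{n-1}$ send each circle at constant speed along the reduced edge loop that realizes the inclusion $H_n\leqslant H_{n-1}$. Form a telescope from $\Gamma_0\times\{0\}$ and the cylinders $\Gamma_n\times[n-1,n]$ by identifying $(x,n-1)$ with $(f_n(x),n-1)$ for $x\in\Gamma_n$. We define $\T$ to be its one-point compactification, with added point $p$.

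The second coordinate extends to a map $\eta:\T\to[0,\infty]$. Identify $\Gamma_n$ with $\eta^{-1}(n)$, and put
\[\T_n=\eta^{-1}([n,\infty])\quad(n\geqslant0),\qquad U_n=\eta^{-1}((n-1,\infty])\quad(n\geqslant1).\]
The segments $\{o_n\}\times[n-1,n]$, together with $p$, form an arc $J$. The open sets $U_n$ are path connected and form a neighborhood basis at $p$. Moreover, $U_n$ deformation retracts onto $\T_n$, and both $U_n\setminus\{p\}$ and $\T_n\setminus\{p\}$ deformation retract onto $\Gamma_n$. Using the countable sum theorem for dimension, we obtain:

\begin{proposition}
$\T$ is a two-dimensional Peano continuum, and $\T\setminus\{p\}$ is a connected, locally finite polyhedron.
\end{proposition}

Put $G_n=\pi_1(\T_n,p)$ and $G=G_0$. Moving the base point along $J$ defines homomorphisms $H_n=\pi_1(\Gamma_n,o_n)\to G_n$.

\begin{lemma}\label{amalgam}
The homomorphisms $H_n\to G_n$ and $G_n\to G$ are injective. Regarding them as inclusions, we have, for $m<n$,
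\[G_m=H_m\ast_{H_n}G_n\qquad\mbox{and}\qquad\pi_1(\T_m/\T_n)=G_m/\nc{G_n}_{G_m}=H_m/N_{m,n}.\]
\end{lemma}

\begin{proof}
Van Kampen's Theorem, applied to the open cover $\{\T_m\setminus\{p\},U_n\}$ of $\T_m$, shows that $G_m$ is the pushout of $H_m\leftarrow H_n\to G_n$. Since $\T_n$ is collared in $\T_m$, the second formula follows. For $m\geqslant1$, the kernel of $H_m\to G_m$ therefore lies in $\bigcap_nN_{m,n}$, which is trivial by (B). So all these pushouts are amalgamated products, into which the factors inject. This includes the case $m=0$.
\end{proof}

By (B), $\rho_n$ is trivial on $H_{n+1}$. We extend it to $G_1=H_1\ast_{H_{n+1}}G_{n+1}$ by making it trivial on $G_{n+1}$. This gives a homomorphism to a compact group,
\[\rho=(\rho_n)_{n\geqslant1}:G_1\to Q=\prod_{n\geqslant1}Q_n.\]
Put $Q^{(n)}=\prod_{k\geqslant n}Q_k\leqslant Q$.

\begin{lemma}\label{onto}
For $n\geqslant1$, we have $\rho(G_n)=Q^{(n)}$. For $s\in S_{n-1}^{\pm1}$, the subgroup $\rho(H_n\cap sH_ns^{-1})$ is dense in $Q^{(n)}$.
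\end{lemma}

\begin{proof}
For $k<n$, the map $\rho_k$ kills $G_n$, so $\rho(G_n)\leqslant Q^{(n)}$. By (D), $\rho_k(H_k)=Q_k$. Given an element of $Q^{(n)}$, we may thus choose $h_k\in H_k$, for $k=n,n+1,\dots$, such that $\rho(h_n\cdots h_k)$ agrees with it in the first $k$ coordinates. Represent $h_k$ by a loop in $\T_k$. The infinite concatenation of these loops represents an element of $h_n\cdots h_kG_{k+1}$ for every $k$, which has the required image.

For each $k\geqslant n$, the group $H_n\cap sH_ns^{-1}$ contains $N_{n,k}\cap sN_{n,k}s^{-1}$. This subgroup is killed by $\rho_1,\dots,\rho_{k-1}$ and is mapped onto $Q_k$ by $\rho_k$. Density follows by the same successive approximation.
\end{proof}

\section{The kernel of the map to the first \v{C}ech homotopy group}

\begin{theorem}\label{cech}
We have $\check\pi_1(\T,p)\cong\Pi$. The homomorphism $\Psi_\T$ is surjective, and its kernel is the uncountable group $\nc{G_1}_G$.
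\end{theorem}

\begin{proof}
The compact space $\T$ is the inverse limit of the finite complexes $\T/\T_n$, $n\geqslant1$. Hence $\check\pi_1(\T,p)=\varprojlim\pi_1(\T/\T_n)$, and $\Psi_\T$ is induced by the quotient maps \cite{MS}. By Lemma~\ref{amalgam} and (A), each term is $G/\nc{G_n}_G=H_0/R$, and the bonding maps are the identity. The group $G_1$ is uncountable by Lemma~\ref{onto}.
\end{proof}

\section{The strongly homotopically Hausdorff property}

\begin{definition}[Strongly homotopically Hausdorff \cite{CMRZZ}]
A path-connected space $X$ is {\em strongly homotopically Hausdorff} if, for each $x\in X$, only null-homotopic loops can be freely homotoped into every neighborhood of $x$.
\end{definition}

We will use the following familiar way of building a null-homotopy three times.

\begin{lemma}\label{disk}
Let $Y_0\supseteq Y_1\supseteq\cdots$ be spaces containing a point $p$, such that every neighborhood of $p$ in $Y_0$ contains some $Y_n$. Let $K_n\subseteq\pi_1(Y_n,p)$ be subsets such that each $K_n$ lies in the normal closure of the image of $K_{n+1}$. Then $K_0\subseteq\{1\}$.
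\end{lemma}

\begin{proof}
A loop in $Y_n$ that represents an element of $K_n$ extends to a map into $Y_n$ of a disk with finitely many holes, whose inner boundary loops lie in $Y_{n+1}$ and, suitably oriented, represent elements of $K_{n+1}$. Start with an element of $K_0$ and repeat this inside every hole. We obtain a disk $E_0$, finite unions of disjoint disks $E_{n+1}\subseteq\operatorname{int}E_n$, and compatible maps $E_n\setminus\operatorname{int}E_{n+1}\to Y_n$. Send $\bigcap_nE_n$ to $p$. The resulting map is continuous at the points of $\bigcap_nE_n$ because it sends their neighborhood $E_n$ into $Y_n$. Elsewhere it is locally pasted from finitely many maps.
\end{proof}

\begin{lemma}\label{mal}
If $g\in G$ and $G_{n+1}\cap gG_{n+1}g^{-1}\neq\{1\}$, then $g\in G_n$.
\end{lemma}

\begin{proof}
Write $g=u_0h_1u_1\cdots h_ku_k$ in reduced form in $H_0\ast_{H_{n+1}}G_{n+1}$, with $h_i\in H_0\setminus H_{n+1}$ and $u_i\in G_{n+1}$. In the Bass--Serre tree \cite{Se}, some nontrivial element fixes the geodesic from the vertex $G_{n+1}$ to the vertex $gG_{n+1}$. At the $i$-th vertex of type $H_0$ on this geodesic, the common stabilizer of the two adjacent edges is conjugate to $H_{n+1}\cap h_iH_{n+1}h_i^{-1}$. By (C), $h_i\in H_n$ for all $i$. Hence $g\in G_n$.
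\end{proof}

\begin{theorem}\label{SHH}
An element of $G$ that is conjugate into every $G_n$ is trivial. Consequently, $\bigcap_nG_n=\{1\}$ and $\T$ is strongly homotopically Hausdorff.
\end{theorem}

\begin{proof}
Let $K_m$ be the set of elements of $G_m$ that are conjugate, within $G_m$, into $G_n$ for every $n\geqslant m$. Let $1\neq g\in K_m$. After conjugating in $G_m$, we may assume $g\in G_{m+2}$. If $n\geqslant m+2$ and $g\in xG_nx^{-1}$, then $x\in G_{m+1}$ by Lemma~\ref{mal}. Thus $g\in K_{m+1}$. Lemma~\ref{disk} now gives $K_0=\{1\}$.

A loop that is freely homotopic into $U_n$ represents a conjugate of an element of $G_n$, so the defining condition holds at $p$. All other points have contractible neighborhoods.
\end{proof}

\section{The homotopically path Hausdorff property}

\begin{definition}[Homotopically path Hausdorff \cite{FRVZ}]
A path-connected space $X$ is {\em homotopically path Hausdorff} if the following holds whenever $\alpha$ and $\beta$ are non-homotopic paths with common endpoints. There are $0=t_0<\dots<t_k=1$ and open sets $V_i\supseteq\alpha([t_{i-1},t_i])$ such that no path that agrees with $\alpha$ at all $t_i$ and maps each $[t_{i-1},t_i]$ into $V_i$ is homotopic to $\beta$.
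\end{definition}

\begin{remark}\label{qtop}
We need the following facts, which can be found in \cite{BFa}. Translations and inversion are continuous in $\pi_1^{qtop}(X,x)$, so closures of normal subgroups are normal subgroups. Maps of spaces induce continuous homomorphisms, and the group is discrete for a CW complex. A locally path-connected space is homotopically path Hausdorff if and only if the group is T$_1$, that is, if and only if the null-homotopic loops form a closed subset of the loop space.
\end{remark}

\begin{Notation}
Each $G_m$ carries the topology of $\pi_1^{qtop}(\T_m,p)$. We write ``$g_j\conv g$ in $G_m$'' if $g_j$ and $g$ are represented by loops $\alpha_j$ and $\alpha$ in $\T_m$ with $\alpha_j\to\alpha$ uniformly. This relation respects products, inverses and subsequences, and it implies convergence in $G_m$.
\end{Notation}

\begin{lemma}\label{split}
If $g_j\conv g$ in $G_m$, then there are $k\geqslant0$, elements $h_1,\dots,h_k\in H_m$, and sequences $u_{i,j}\conv u_i$ in $G_{m+1}$, for $0\leqslant i\leqslant k$, such that for large $j$
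\begin{equation}\label{factor}
g=u_0h_1u_1\cdots h_ku_k\qquad\mbox{and}\qquad g_j=u_{0,j}h_1u_{1,j}\cdots h_ku_{k,j}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\alpha_j\to\alpha$ be representing loops. The open sets $U=U_{m+2}\subseteq\T_{m+1}$ and $V=\T_m\setminus\{p\}$ cover $\T_m$. Choose $0=t_0<\dots<t_{2k+1}=1$ such that $\alpha$ maps the subintervals alternately into $U$ and $V$, beginning and ending with $U$. For large $j$, so does $\alpha_j$.

For $0<i<2k+1$, let $\lambda_i$ be a path that runs in $U\cap V$ from $\alpha(t_i)$ to $o_{m+2}$, and then along $J$ to $p$. Let $\epsilon_{i,j}$ be paths in $U\cap V$ from $\alpha_j(t_i)$ to $\alpha(t_i)$ whose diameters tend to $0$. Use the paths $\lambda_i$ and $\epsilon_{i,j}\cdot\lambda_i$ to factor $\alpha$ and $\alpha_j$, respectively, into $2k+1$ loops at $p$.

The factors of $\alpha_j$ that come from $U$ lie in $\T_{m+1}$ and converge uniformly to reparametrizations of those of $\alpha$. The factors that come from $V$ represent elements of $H_m$. For large $j$, these elements are the same for $\alpha_j$ as for $\alpha$, because a path in the polyhedron $V$ is homotopic to all sufficiently close paths with the same endpoints.
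\end{proof}

Compactify $H_0$ by the space $\partial H_0$ of ends of its Cayley tree. For a finitely generated $L\leqslant H_0$, let $\partial L\subseteq\partial H_0$ be the set of accumulation points of $L$, so that $\partial(fLf^{-1})=f\partial L$. We recall two standard facts.
\begin{itemize}
\item[(F1)] If $\partial L\cap\partial L'\neq\emptyset$, then $L\cap L'\neq\{1\}$. Indeed, a common end can be read from the base vertex in the finite Stallings graphs of both groups. Two distinct prefixes $x,y$ end at the same pair of vertices, and then $yx^{-1}\in L\cap L'$.
\item[(F2)] If $c_j\to\xi^+$ and $c_j^{-1}\to\xi^-$ with $\xi^\pm\in\partial H_0$, and if $x_j$ converges in $H_0\cup\partial H_0$ to a point other than $\xi^-$, then $c_jx_j\to\xi^+$. Indeed, the cancellation between $c_j$ and $x_j$ is bounded.
\end{itemize}

\begin{lemma}\label{ends}
Suppose that $c_j\in H_n$, that $c_j\conv c$ in $G_n$, and that $c_j\to\xi\in\partial H_0$. Then $f\xi\notin\partial H_n$ for every $f\in H_0\setminus H_n$.
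\end{lemma}

\begin{proof}
In any amalgam $A\ast_CB$, elements $a_0,\dots,a_r\in A$ satisfy
\[A\cap a_0Ba_1\cdots Ba_r=a_0Ca_1\cdots Ca_r.\]
This follows by induction on $r$. If $r\geqslant1$ and $a_0b_1a_1\cdots b_ra_r\in A$, then by the normal form theorem some $b_i$ lies in $C$, or some $a_i$ with $0<i<r$ does. In the first case, treat $a_{i-1}b_ia_i$ as one factor. In the second, treat $b_ia_ib_{i+1}$ as one factor and use $C=Ca_iC$.

Applying this and Lemma~\ref{split} to $G_n=H_n\ast_{H_{n+1}}G_{n+1}$, we find $a_0,\dots,a_r\in H_n$ such that, for large $j$,
\[c_j=a_0b_{1,j}a_1\cdots b_{r,j}a_r\quad\mbox{with }b_{i,j}\in H_{n+1}.\]
In the Cayley tree of $H_0$, take a ball about $1$ that contains $S_{n+1}$ and all $a_i$, and let $Z$ be the union of its $H_{n+1}$-translates. Then $Z$ is a subtree whose set of ends is $\partial H_{n+1}$. Since $Z$ has finitely many $H_{n+1}$-orbits of vertices, each vertex of the Cayley tree lies in only finitely many translates of $Z$.

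The translate $a_0b_{1,j}\cdots a_{i-1}Z$ contains both $a_0b_{1,j}\cdots a_{i-1}$ and $a_0b_{1,j}\cdots a_i$. Together with $Z$, these give $r+1$ translates of $Z$ by elements of $H_n$ that cover the geodesic $[1,c_j]$. So every initial segment of the ray $[1,\xi)$ is covered by $r+1$ such translates. If each $H_n$-translate of $Z$ met this ray in a bounded set, we could successively pick $r+2$ vertices on the ray, no two of them in a common $H_n$-translate, which is impossible. Hence $\xi\in x\partial H_{n+1}$ for some $x\in H_n$.

If now $f\xi\in\partial H_n$, then $H_n\cap(fx)H_{n+1}(fx)^{-1}\neq\{1\}$ by (F1), and $f\in H_n$ by (C).
\end{proof}

\begin{theorem}\label{HPH}
The group $\pi_1^{qtop}(\T,p)$ is T$_1$. Equivalently, $\T$ is homotopically path Hausdorff.
\end{theorem}

\begin{proof}
Let $K_m$ be the set of all $g\in G_m$ such that the constant sequence $1$ satisfies $1\conv g$ in $G_m$. We must show that $K_0=\{1\}$. By Lemma~\ref{disk}, it suffices to prove that $K_m$ lies in $M=\nc{K_{m+1}}_{G_m}$ for every $m$.

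Write $H=H_{m+1}$. By Lemma~\ref{split}, it is enough to show that $g\in M$ whenever (\ref{factor}) holds with all $g_j=1$. We use induction on $k$. If $k=0$, then $g=u_0\in K_{m+1}$. Let $k\geqslant1$.

(i) If some $h_i$ lies in $H$, we merge $u_{i-1}h_iu_i$, and likewise $u_{i-1,j}h_iu_{i,j}$, into one factor and apply the induction hypothesis.

(ii) Suppose that, for some $0<i<k$ and some $c\in H$, we have $u_{i,j}=c$ for infinitely many $j$. Pass to this subsequence. Then $u_ic^{-1}\in K_{m+1}$, so replacing $u_i$ by $c$ does not change $g$ modulo $M$. We merge $h_ich_{i+1}$ into one factor and apply the induction hypothesis.

We claim that (i) or (ii) always applies. Suppose not. Passing to a subsequence, we may assume that each index $0<i<k$ is of one of two kinds. For the first kind, $u_{i,j}\notin H$ for all $j$. For the second, the $u_{i,j}$ are distinct elements of $H$, and $u_{i,j}^{\pm1}\to\xi_i^\pm\in\partial H$. The factors of the first kind cut the product $h_1u_{1,j}\cdots u_{k-1,j}h_k$ into blocks
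\[h_au_{a,j}h_{a+1}\cdots u_{b-1,j}h_b\in H_m.\]
If $a=b$, the block is $h_a\notin H$. If $a<b$, Lemma~\ref{ends} shows that $h_i\xi_i^+\notin\partial H$ for $a\leqslant i<b$. In particular, $h_i\xi_i^+\neq\xi_{i-1}^-$ for $a<i<b$. Applying (F2) from right to left, we see that the block converges to $h_a\xi_a^+\notin\partial H$.

So, for large $j$, no block lies in $H$. Then $h_1u_{1,j}\cdots h_k$ is a reduced product in $H_m\ast_HG_{m+1}$ that begins and ends in $H_m\setminus H$. It cannot lie in $G_{m+1}$, and yet it equals $u_{0,j}^{-1}u_{k,j}^{-1}$; a contradiction.
\end{proof}

\section{Failure of the Hausdorff property in the quotient topology}

Put $L_0=\ker\Psi_\T$, and $L_m=G_m\cap\ker\rho$ for $m\geqslant1$. These groups satisfy the hypothesis of Lemma~\ref{disk} up to closure:

\begin{lemma}\label{dense}
For every $m\geqslant0$, the group $L_m$ lies in the closure $C$ of $\nc{L_{m+1}}_{G_m}$ in $G_m$.
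\end{lemma}

\begin{proof}
By Remark~\ref{qtop}, $C$ is a normal subgroup of $G_m$. We begin with an observation.
\begin{itemize}
\item[($\ast$)] If $g,g_j\in G_{m+1}$ and $\rho(g_j)\to\rho(g)$, then there are $g_j'\in g_jL_{m+1}$ with $g_j'\conv g$ in $G_{m+1}$.
\end{itemize}
Indeed, $\rho(g^{-1}g_j)\in Q^{(n_j)}$ for some $n_j\geqslant m+1$ tending to $\infty$. By Lemma~\ref{onto}, this element equals $\rho(x_j)$ for some $x_j\in G_{n_j}$, and we take $g'_j=gx_j$.

Next we show that $G_{m+1}C$ is normal in $G_m$. Let $g\in G_{m+1}$ and $s\in S_m^{\pm1}$. By Lemma~\ref{onto}, there are $e_j\in H_{m+1}\cap s^{-1}H_{m+1}s$ with $\rho(e_j)\to\rho(g)$. Put $f_j=se_js^{-1}\in H_{m+1}$. Since $\rho(G_{m+1})$ is compact, we may assume that $\rho(f_j)\to\rho(f)$ for some $f\in G_{m+1}$. With $e_j'$ and $f_j'$ as in ($\ast$), we have
\[se_j's^{-1}(f_j')^{-1}\in\nc{L_{m+1}}_{G_m}\qquad\mbox{and}\qquad se_j's^{-1}(f_j')^{-1}\conv sgs^{-1}f^{-1}.\]
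Hence $sgs^{-1}\in G_{m+1}C$. As $G_m$ is generated by $S_m$ and $G_{m+1}$, normality follows. Thus $\nc{G_{m+1}}_{G_m}\leqslant G_{m+1}C$.

Suppose $m\geqslant1$. By Lemma~\ref{amalgam} and (B), $\nc{G_{m+1}}_{G_m}=G_m\cap\ker\rho_m$. So every $y\in L_m$ has the form $y=gc$ with $g\in G_{m+1}$ and $c\in C$. Each $\rho_n$ factors through the discrete group $\pi_1(\T_1/\T_{n+1})$, so $\rho$ is continuous on $G_m$, and $\rho(c)=1$. Therefore $g\in L_{m+1}$ and $y\in C$.

Suppose $m=0$. By Theorem~\ref{cech}, it suffices to show that $G_1\leqslant C$. The subgroup $D=\rho(G_1\cap C)$ is normal in $Q$, and it is closed by ($\ast$). Since $Q_n$ is non-abelian and simple, a normal subgroup of $Q$ contains the factor $Q_n$ as soon as one of its elements has a nontrivial $n$-th coordinate. Hence $D$ is a product of factors, and for some set $I$ the maps $\rho_n$ induce an isomorphism
\[G_1C/C\cong\prod_{n\in I}Q_n.\]
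For the same reason, the minimal normal subgroups of this product are its factors. They are pairwise non-isomorphic. So every automorphism of the product preserves each $Q_n$ and its centralizer, which is the kernel of the projection to $Q_n$. Now $H_0$ acts on $G_1C/C$ by conjugation. It follows that the elements $u,v$ of (E) have images of the same order in $Q_n$ for all $n\in I$. Hence $I=\emptyset$ and $G_1\leqslant C$.
\end{proof}

\begin{theorem}\label{nonT2}
Two elements of $\pi_1^{qtop}(\T,p)$ have disjoint neighborhoods if and only if their images under $\Psi_\T$ differ.
\end{theorem}

\begin{proof}
The fibers of $\Psi_\T$ are open, being the fibers of $G\to\pi_1(\T/\T_1)$. For the converse, after a translation, it suffices to show that $1$ lies in the closure of every open set $O\subseteq G$ that meets $L_0$.

We construct loops $\alpha_n$ with $[\alpha_n]\in O$, and finite families $\mathcal I_n$ of non-overlapping closed intervals in $[0,1]$ with union $A_n$, such that:
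\begin{itemize}
\item[(i)] on each interval of $\mathcal I_n$, the loop $\alpha_n$ restricts to a loop in $\T_n$, based at $p$, that represents an element of $L_n$;
\item[(ii)] the loop $\beta_n$, obtained by making $\alpha_n$ constant on these intervals, is null-homotopic;
\item[(iii)] $A_{n+1}\subseteq A_n$, $\alpha_{n+1}(A_n)\subseteq\T_n$, and $\alpha_{n+1}=\alpha_n$ outside $A_n$.
\end{itemize}
Let $\alpha_0$ represent an element of $O\cap L_0$, and put $\mathcal I_0=\{[0,1]\}$.

Given $\alpha_n$, we modify it on the intervals of $\mathcal I_n$, one at a time. At each step the class of the current loop has the form $azb\in O$, where $z\in L_n$ belongs to the interval under consideration. The map $G_n\to G$, $x\mapsto axb$, is continuous. So, by Lemma~\ref{dense}, we remain in $O$ upon replacing $z$ by a suitable finite product $\prod_ix_iz_ix_i^{-1}$ with $x_i\in G_n$ and $z_i\in L_{n+1}$. On the interval, represent this product by a concatenation of loops $\lambda_i\cdot\delta_i\cdot\lambda_i^-$, where $\lambda_i$ lies in $\T_n$, $\lambda_i^-$ is its reverse, and $\delta_i$ represents $z_i$ in $\T_{n+1}$. Let $\alpha_{n+1}$ be the final loop, and let $\mathcal I_{n+1}$ consist of the domains of all the loops $\delta_i$. Then (i)--(iii) hold.

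Since $\operatorname{diam}\T_n\to0$, the loops $\alpha_n$ and $\beta_n$ converge uniformly to a common loop $\alpha$. By (ii) and Theorem~\ref{HPH}, $[\alpha]=1$. Hence the elements $[\alpha_n]\in O$ converge to $1$.
\end{proof}

\begin{corollary}
For $\Pi=\{1\}$, the group $\pi_1^{qtop}(\T,p)$ is uncountable and T$_1$, and any two of its nonempty open subsets meet. In particular, it has no proper open subgroup, and every continuous map from it to a Hausdorff space is constant.
\end{corollary}

\section{A normal form in the inverse limit of free monoids}

Regard the bases $S_n$ as disjoint alphabets. Let $\mathcal M_n$ be the free monoid on $(S_0\sqcup\dots\sqcup S_{n-1})^{\pm1}$, and let $\mathcal M_{n+1}\to\mathcal M_n$ delete the letters of $S_n^{\pm1}$. Once the letters are enumerated, $\mathcal M=\varprojlim\mathcal M_n$ is the inverse limit of monoids associated with the Hawaiian Earring in \cite{BFi,DTW}.

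We say that a word $x_1\cdots x_k\in\mathcal M_n$ {\em fits} $g\in G$ if
\[g\in G_nx_1G_nx_2\cdots G_nx_kG_n.\]
The empty word $\chi_0(g)\in\mathcal M_0$ fits $g$. Since $G_n$ is generated by $S_n$ and $G_{n+1}$, every word of $\mathcal M_n$ that fits $g$ is the image of a word of $\mathcal M_{n+1}$ that fits $g$. Order words by length, and then lexicographically. Define $\chi_{n+1}(g)$ to be the first word of $\mathcal M_{n+1}$ that fits $g$ and maps to $\chi_n(g)$.

\begin{theorem}\label{words}
The function $\chi=(\chi_n)_{n\geqslant0}:\pi_1(\T,p)\to\mathcal M$ is injective. In fact, the loop spelled by $\chi(g)$ represents $g$.
\end{theorem}

\begin{proof}
For each $m$, represent each letter of $S_m^{\pm1}$ by a loop in $\T_m$ based at $p$. Given $W=(W_n)\in\mathcal M$, choose disjoint closed intervals in $(0,1)$, by induction on $n$, one for each occurrence of a letter and in the order of these occurrences. The loop $\alpha$ {\em spelled} by $W$ runs through the corresponding loop on each interval and equals $p$ elsewhere. It is continuous, because only finitely many of these loops leave a given $\T_n$.

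Suppose $\chi(g)=W$. Since $W_n$ fits $g$, there is a representative $\alpha_n$ of $g$ that agrees with $\alpha$ on the intervals belonging to $W_n$ and, like $\alpha$, maps the rest of $[0,1]$ into $\T_n$. Then $\alpha_n\to\alpha$ uniformly, so $g=[\alpha]$ by Theorem~\ref{HPH}.
\end{proof}

\begin{remark}
The same recipe can be applied to the Hawaiian Earring, with $G_n$ the fundamental group of the union of all but the first $n$ circles. There, $G_n$ is a free factor, and the shortest fitting word is the concatenation of the remaining syllables of the free product normal form. So one recovers the usual stabilized word sequence.
\end{remark}

\section{Local freeness}

We use Dunwoody's accessibility theorem \cite{Du} in the following form, given by Guirardel and Levitt \cite[Proposition~2.17]{GL}. All actions on simplicial trees are without inversions. {\em Let $P$ be finitely presented, and let $B_1\leftarrow B_2\leftarrow\cdots$ be $P$-trees, each obtained from the next by equivariantly collapsing edges. Then there is a $P$-tree each of whose vertex stabilizers fixes a vertex in every $B_n$.} (The trees in \cite{GL} are minimal. If $P$ fixes a vertex in every $B_n$, a point will do. Otherwise, apply their statement to the minimal subtrees of the $B_n$ for large $n$.)

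\begin{lemma}\label{through}
Every homomorphism $\phi:P\to G$ from a finitely presented group factors through a free group.
\end{lemma}

\begin{proof}
First, $H_0$ is malnormal in $G$. For if $g\notin H_0$, then $H_0\cap gH_0g^{-1}$ fixes an edge in the tree of $H_0\ast_{H_n}G_n$ for every $n\geqslant1$, and so is trivial by Theorem~\ref{SHH}.

By Lemma~\ref{amalgam}, $G$ is the fundamental group of a segment of groups with vertex groups $H_0,\dots,H_{n-1},G_n$ and edge groups $H_1,\dots,H_n$. Let $B_n$ be its Bass--Serre tree, on which $P$ acts through $\phi$. Collapsing the last orbit of edges of $B_{n+1}$ yields $B_n$. Let $B$ be the $P$-tree provided by accessibility. For a vertex $x$ of $B$ with stabilizer $P_x$, the group $\phi(P_x)$ is conjugate into $H_0$ or else into every $G_n$. In the latter case it is trivial, by Theorem~\ref{SHH}. So, if $\phi(P_x)\neq\{1\}$, it fixes a coset $c(x)\in G/H_0$, which is unique by malnormality. The assignment $x\mapsto c(x)$ is equivariant.

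If the stabilizer of an edge has nontrivial image, then its endpoints are assigned the same coset. Collapse all such edges. In the resulting $P$-tree, every edge stabilizer lies in $\ker\phi$, and every vertex stabilizer is mapped into a conjugate of $H_0$. Replace each group in the quotient graph of groups by its image under $\phi$. This gives a graph of free groups with trivial edge groups. Its fundamental group is free, and $\phi$ factors through it.
\end{proof}

\begin{theorem}\label{free}
Every finitely generated subgroup of $\pi_1(\T,p)$ is free.
\end{theorem}

\begin{proof}
Let $A\leqslant G$ be generated by $r$ elements and no fewer, and let $F\to A$ be an epimorphism from a free group of rank $r$. Suppose its kernel contains some $w\neq1$. By Lemma~\ref{through}, $F/\nc{w}_F\to A$ factors through a free quotient $F'$ of $F/\nc{w}_F$. Since $F$ is Hopfian, $F'$ has rank less than $r$. But $F'$ maps onto $A$; a contradiction.
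\end{proof}

\section{The 1-UV$_0$ property and the discrete monodromy property}

\begin{definition}[1-UV$_0$ \cite{CMRZZ}]
A space $X$ is {\em 1-UV$_0$} if each neighborhood $U$ of each point $x$ contains an open neighborhood $V$ of $x$ such that all loops in $V$ that contract in $X$ also contract in $U$.
\end{definition}

\begin{theorem}\label{UV}
The continuum $\T$ is 1-UV$_0$.
\end{theorem}

\begin{proof}
By Lemma~\ref{amalgam}, each basic neighborhood $U_n$ of $p$ is $\pi_1$-injective in $\T$. Every other point has a basis of contractible open neighborhoods.
\end{proof}

Let $\widetilde X$ be the set of homotopy classes of paths in $X$ that start at the base point. A basic neighborhood of $[\alpha]$ consists of all $[\alpha\cdot\gamma]$ with $\gamma$ in a given open neighborhood of $\alpha(1)$. If $X$ is homotopically path Hausdorff, then the endpoint projection $\widetilde X\to X$ has unique path lifting \cite[Theorem~2.9]{FRVZ}. It is then a {\em generalized covering projection}, meaning that the usual unique lifting criterion holds for maps from connected, locally path-connected spaces, and $\widetilde X$ is locally path connected and simply connected \cite{FZ07}.

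\begin{definition}[Discrete monodromy \cite{BFi}]
A path $\beta$ in $X$ defines a bijection $\Phi_\beta([\alpha])=[\alpha\cdot\beta]$ between the fibers of $\widetilde X$ over its endpoints. The space $X$ has the {\em discrete monodromy property} if every $\Phi_\beta$ other than an identity function has a discrete graph in $\widetilde X\times\widetilde X$.
\end{definition}

\begin{theorem}\label{DM}
The continuum $\T$ has a simply connected generalized covering space and the discrete monodromy property.
\end{theorem}

\begin{proof}
The first claim follows from Theorem~\ref{HPH}. Let $\beta$ be a path. As in \cite[Lemma~9.5]{BFi}, the graph of $\Phi_\beta$ is discrete if there are open neighborhoods $U$ of $\beta(0)$ and $V$ of $\beta(1)$ such that, for loops $\gamma$ in $U$ and $\delta$ in $V$, the equation $[\gamma]=[\beta\cdot\delta\cdot\beta^-]$ forces $[\gamma]=1$.

If some endpoint of $\beta$ differs from $p$, take a contractible neighborhood of that endpoint. Otherwise $[\beta]\in G$. If $[\beta]=1$, then $\Phi_\beta$ is the identity. If not, then $[\beta]\notin G_n$ for some $n$, by Theorem~\ref{SHH}. By Lemma~\ref{mal}, we may take $U=V=U_{n+1}$.
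\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Compactified surfaces}

It remains to show that the manifold property of $\mathbb P$ cannot be retained in the compact setting. Call a compact metric space $X$ with base point $p$ a {\em pinched surface} if $X\setminus\{p\}$ is a 2-manifold, possibly with boundary, that has no compact component. Such a space is path connected, because each component of $X\setminus\{p\}$ contains a proper ray. Suppressing homomorphisms induced by inclusion, put
\[K(X)=\bigcap_V\nc{\pi_1(V,p)}_{\pi_1(X,p)},\]
where $V$ ranges over the neighborhoods of $p$.

\begin{lemma}\label{pinch}
Every neighborhood $U$ of $p$ in a pinched surface $X$ contains a neighborhood $Y$ of $p$ that is a pinched surface and satisfies
\[\ker\Psi_X\leqslant\nc{\pi_1(Y,p)}_{\pi_1(X,p)}\qquad\mbox{and}\qquad K(X)\leqslant\nc{K(Y)}_{\pi_1(X,p)}.\]
\end{lemma}

\begin{proof}
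Using a triangulation, choose a compact subsurface $S\subseteq X\setminus\{p\}$ such that $Y=\overline{X\setminus S}$ lies in $U$, and such that the frontier $S\cap Y$ consists of finitely many disjoint interior circles and properly embedded arcs. Add the finitely many compact components of $Y\setminus\{p\}$ to $S$. Then $Y$ is a pinched surface. In particular, $p$ has arbitrarily small path-connected neighborhoods.

For a frontier circle $c$, let $W_c$ be the component of $Y\setminus\{p\}$ that contains it. We enlarge $S$ in two steps. First, if $\partial W_c\neq c$, join $c$ to another boundary component of $W_c$ by an arc in $W_c$, and add a band around this arc to $S$. This does not disconnect $W_c$, and it lowers the number of frontier circles. So we may assume that $\partial W_c=c$ for every frontier circle $c$.

Second, if $W_c$ is not planar, it contains a two-holed torus or a two-holed projective plane $\Sigma_c$ that has $c$ as one of its boundary circles. Add one such $\Sigma_c$ to $S$ for each of these $c$. Afterwards, we still have $\partial W_c=c$ for every frontier circle $c$, and if $W_c$ is not planar, then $c$ lies on a non-planar component of $S$.

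The quotient $X/Y$ is a finite complex with fundamental group $\pi_1(X,p)/\nc{\pi_1(Y,p)}$, which gives the first inclusion. For the second, put $A=\pi_1(Y,p)/K(Y)$ and $A_V=\pi_1(Y,p)/\nc{\pi_1(V,p)}$, for path-connected neighborhoods $V\subseteq Y$ of $p$. Join each frontier component to $p$ by a path in $Y$.

If $W_c$ is planar, then for every $V$ the circle $c$ bounds a disk with holes in $W_c$ whose other boundary circles lie in $V$. So $c$ is trivial in $A$. If $W_c$ is not planar, choose a new $\Sigma_c\subseteq W_c$ and collapse $\overline{Y\setminus\Sigma_c}$ to a point. This maps $Y$ onto a one-holed torus or a M\"obius band with boundary $c$. So $c$ has infinite order in $A_V$ for all small $V$, and hence in $A$.

Let $\widehat S$ be obtained from $S$ by attaching disks along the circles $c$ for which $W_c$ is planar. The other frontier circles lie on non-planar components of $\widehat S$, and so have infinite order there. By van Kampen's Theorem, $\pi_1(X,p)/\nc{K(Y)}$ is the fundamental group of a finite graph of groups with injective edge maps. Its vertex groups are $A$ and the fundamental groups of the components of $\widehat S$. It has one edge for each frontier component, with group $\left<c\right>\cong\mathbb Z$ if that component is a circle $c$ with non-planar $W_c$, and with trivial group otherwise. For small $V$, replacing $A$ by $A_V$ gives such a decomposition of $\pi_1(X,p)/\nc{\pi_1(V,p)}$.

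A nontrivial element of $A$ remains nontrivial in $A_V$ for small $V$. Likewise, an element $a\in A$ outside an infinite cyclic edge group $\left<c\right>$ remains outside it for small $V$. Otherwise, $a=c^k$ in $A_V$ for all small $V$, where $k$ is independent of $V$ because $c$ has infinite order, and then $a=c^k$ in $A$. Hence a reduced word in the first graph of groups stays reduced in the second when $V$ is small. By the normal form theorem \cite{Se}, an element outside $\nc{K(Y)}$ therefore lies outside $K(X)$.
\end{proof}

\begin{theorem}\label{surface}
Let $X$ be a compact connected metric space and let $p\in X$. If $X\setminus\{p\}$ is a 2-manifold, with or without boundary, then $\Psi_X:\pi_1(X,p)\to\check\pi_1(X,p)$ is injective.
\end{theorem}

\begin{proof}
A compact component of $X\setminus\{p\}$ would be open and closed in $X$, so $X$ is a pinched surface. The first inclusion of Lemma~\ref{pinch} gives $\ker\Psi_X\leqslant K(X)$. Applying the lemma repeatedly, we find pinched surfaces $X=Y_0\supseteq Y_1\supseteq\cdots$, with diameters tending to $0$, such that each $K(Y_n)$ lies in the normal closure of the image of $K(Y_{n+1})$. By Lemma~\ref{disk}, $K(X)=\{1\}$.
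\end{proof}

\end{document}
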